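# Optimal Overhead and Constant-Factor Memory for Simulating Client-Server Protocols over Oblivious Noisy Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the simulation of an $n$-round protocol between one client and $m$ servers when an oblivious adversary corrupts an $\epsilon$ fraction of the rounds on each channel. Chan, Liang, Polychroniadou and Shi achieved overhead $1+O(m^{2.5}\sqrt{\epsilon\log m})$ for $m\le O(1/\epsilon)^{0.199}$, while multiplying each party's memory by $O(\log n)$.

We show that the optimal overhead is $1+\Theta(\sqrt{m\epsilon})$ for all $m\le c/\epsilon$, where $c$ is an absolute constant. Our simulation also removes the $\log n$ factor from the memory. For failure probability $\delta$, a party with $M$ bits of memory needs only $O(M+\log\frac1\delta)$ bits, plus a term depending on $\epsilon$ alone. The lower bound allows unlimited memory, shared randomness and an adaptive order of speaking. Finally, exponentially many rounds are necessary once $m\epsilon>1/2$, so the range of $m$ is optimal up to a constant factor.

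## 1 Introduction

In a client-server protocol, one party (Alice) has a channel to each of $m$ other parties (the Bobs), and there are no other channels. A robust simulation runs such a protocol $\Pi$ over noisy channels. Its *overhead* is the factor by which the number of rounds grows.

Chan, Liang, Polychroniadou and Shi [5] gave a small-memory simulation against oblivious corruptions of rate $\epsilon$. For $m\le\min\{n^{0.25},O(1/\epsilon)^{0.199}\}$, its overhead is $1+O(m^{2.5}\sqrt{\epsilon\log m})$. A party with $\kappa$ channels and $M$ bits of memory in $\Pi$ uses $O((M+\kappa\log\frac1\delta)\log n)$ bits. They argued heuristically that $1+\Omega(\sqrt{m\epsilon})$ should be necessary, and left the dependence on $m$ open. We make two contributions.

- We determine the optimal overhead, with matching upper and lower bounds.
- We attain it with a memory blowup that does not grow with $n$. The earlier small-memory simulations [5, 8, 9] lose a factor $\log n$ even when $m=1$. We also remove the factor $\kappa$.

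**Theorem 1.1 (Main Result).** *There is an absolute constant $c>0$ with the following property. Let $\Pi$ be an $n$-round protocol between Alice and $m$ Bobs, let $m\epsilon\le c$, and let $\exp(-\sqrt{m\epsilon n})\le\delta\le 1/n$. There is a protocol $\Pi'$, in which each party uses only private coins and oracle access to its own part of $\Pi$, such that the following hold.*

1. *Against oblivious error rate $\epsilon$, $\Pi'$ correctly simulates $\Pi$ with probability at least $1-\delta$.*
2. *$\Pi'$ has at most $(1+O(\sqrt{m\epsilon}))\,n$ rounds.*
3. *A party that uses $M$ bits of memory in $\Pi$ uses, in $\Pi'$, at most the smaller of*
$$O\!\left(M+\log\tfrac1\delta+\tfrac1\epsilon\log^3\tfrac1\epsilon\right)\qquad\text{and}\qquad O\!\left((M+\log\tfrac1\delta)\cdot\log^*\tfrac1\epsilon\right)\quad\text{bits.}$$

The lower bounds concern a pointer-chasing protocol $\Pi_n$, defined in Section 7 for even $n$. They apply to every simulation with failure probability at most $1/n$, whatever its memory, shared randomness and order of speaking.

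**Theorem 1.2 (Matching Lower Bound).** *There are absolute constants $c,c'>0$ such that, if $m\epsilon\le c$ and $n\ge\epsilon^{-2}$, every simulation of $\Pi_n$ against oblivious error rate $\epsilon$ has at least $(1+c'\sqrt{m\epsilon})\,n$ rounds.*

**Theorem 1.3 (Limit on the Number of Bobs).** *Fix $m\ge2$ and $\epsilon>1/(2m)$. For large $n$, every simulation of $\Pi_n$ against oblivious error rate $\epsilon$ has $2^{\Omega(n/m)}$ rounds.*

As in [5], our simulation is not designed for fully adaptive adversaries. We also leave open the overhead for $c<m\epsilon\le1/2$, and whether the memory must depend on $\epsilon$ at all.

**Paper Organization.** Section 2 fixes the model and Section 3 explains the ideas. Sections 4 and 5 describe the simulation, and Section 6 proves it correct. Section 7 reduces the lower bounds to two lemmas, which are proved in Section 8. Section 9 supplies the subroutines for sharing randomness.

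### 1.1 Related Work

*Small Error Rate.* Interactive coding and the rewind-on-error method are due to Schulman [19]. For two parties and random noise, Kol and Raz [17] obtained rate $1-\Theta(\sqrt{\epsilon\log(1/\epsilon)})$ in a model with a fixed order of speaking. Both papers use nested consistency checks, as we do. Haeupler [12] achieved rate $1-O(\sqrt\epsilon)$ against oblivious noise and conjectured that this is optimal, which corresponds to $m=1$ in Theorem 1.2.

*Small Memory Usage.* The problem was posed by Haeupler and Resch [13], and storing transcript hashes with the checkpoints comes from [5]. For two parties and an adaptive adversary, Efremenko et al. [8] obtained an $O(\log n)$ memory blowup. Fathollahi et al. [9] then improved the rate to $1-O(\sqrt{\epsilon\log\log(1/\epsilon)})$. Both [13] and [9] ask whether the $\log n$ factor can be avoided. Theorem 1.1 shows that it can be for oblivious noise.

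*Authentication.* Dani et al. [7] keep a verified and a tentative transcript, protected by manipulation-detection codes [6]. This resembles the top level of our construction; on its own, it loses a factor $\sqrt{\log n}$ in the redundancy. Guruswami and Smith [11] combine such codes with linear codes, and hide control information at random positions, for one-way oblivious channels.

*Multi-party Lower Bounds.* Braverman et al. [4] proved an $\Omega(\log m/\log\log m)$ overhead on the star at a constant noise rate. We take the hard task from their work, and our frontier is a variant of their cutoff. Jain, Kalai and Lewko [15] and Hoza and Schulman [14] proved limits similar to Theorem 1.3 for restricted black-box simulations. Theorem 1.3 has no such restriction.

## 2 Preliminaries

**Protocols.** Each party has a read-only input, which includes any random tape used by $\Pi$, and a state. These determine its actions, and its next state is defined for any bits it may hear. Its *memory usage* is the number of bits in its state. In a noiseless run of $\Pi$, exactly one endpoint of each channel speaks in each round. We extend $\Pi$ past round $n$ by dummy rounds.

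**Noisy Channels.** We use the speak-or-listen model [10, 12]. In each round, each endpoint of a channel either speaks a bit or listens.

- A speaker learns nothing.
- If exactly one endpoint speaks, the other hears that bit, flipped if the round is *corrupted* on that channel.
- If both listen, the adversary chooses what they hear, at no cost.

An *oblivious* adversary knows the protocol and the inputs, but makes all its choices in advance. Error rate $\epsilon$ allows $\epsilon N$ corruptions on each channel in an $N$-round protocol.

**Robust Simulation.** As in [5], each party has an imaginary write-only tape. When it simulates round $p$ of $\Pi$, it writes the resulting state in entry $p$. The simulation is *correct* if entries $1,\dots,n$ of every tape end up holding the states of the noiseless run.

**Notation.** Logarithms are binary, $\log^*$ is the iterated logarithm, and $x^+=\max\{x,0\}$. The binary entropy function satisfies $h_2(p)\le2\sqrt p$. Distance between distributions means total variation distance. All implied constants are absolute.

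## 3 Overview of Our Contribution

**Adding Up the Channels.** Suppose the parties spend $O(1)$ rounds on checking after every $r$ rounds of $\Pi$, and each corruption wastes $O(r)$ rounds. The overhead is then $1+O(1/r+m\epsilon r)$, so we take $r\approx(m\epsilon)^{-1/2}$. Each Bob uses an independent hash, and Alice looks only at the XOR of what she receives. She therefore stores one hash for all the channels, and its length need not grow with $m$.

**Two Checkpoints per Level.** An oblivious adversary can destroy an authenticated message but can rarely forge one. Two checkpoints then suffice: one is safe, the other is tentative, and a single bit says which is which, as in the alternating-bit protocol [3]. A check of length $\ell$ is fooled with probability $2^{-\Omega(\ell)}$, so the next stronger check can be exponentially rarer. This gives very few levels. All checkpoints below the top two levels can be stored as short transcripts.

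**A Random Pause.** To keep the total cost of all levels small, the intermediate checks must be much shorter than the work they protect. That makes them cheap targets. We hide their positions by occasionally inserting a pause of random length.

**The Lower Bound.** If a simulation wastes little time without noise, the bits on each channel look almost uniform over a short window. A single flip then goes unnoticed during that window. The two ends of the channel follow different paths of the protocol tree, and one of them spends its time describing irrelevant nodes. We measure progress by one frontier common to all channels, so the delays caused on different channels add up.

## 4 Data Structure for Checkpoints

Sections 4–6 assume the hypotheses of Theorem 1.1. If $2\epsilon n<1$, then $\Pi$ itself suffers no corruption. So we may assume $2\epsilon n\ge1$, which gives $n\ge\max\{m,2\}$.

**Parameters.** Let $r=\lceil(m\epsilon)^{-1/2}\rceil$, and let $\Lambda$ be the least power of two with $\Lambda\ge128\log\frac1\delta$. Define
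$$\Lambda=S_J>S_{J-1}>\dots>S_0=64$$
by letting $S_{j-1}$ be the least power of two that is at least $\log^2S_j$. The sequence does reach $64$, and $1\le J=O(\log^*\Lambda)$. Put
$$\ell_j=24\log S_{j+1}\le24\sqrt{S_j}\quad(j<J),\qquad \ell_J=\Lambda .$$

**Epochs.** An *epoch of level $j$* consists of a *header*, a *body* and a *trailer*. The trailer has $\ell_j$ rounds, and for $j<J$ the header has $2\ell_j$ rounds.

- At level $0$, the body consists of $64r$ *payload* rounds.
- At level $j\ge1$, it consists of $S_j/S_{j-1}$ epochs of level $j-1$, followed by one more header of level $j-1$, called the *closing header*.

Thus a level-$j$ epoch contains $rS_j$ payload rounds.

An epoch of level $J$ is a *phase*. Its header has $O(\Lambda)$ rounds. This header carries a fresh uniform $\sigma\in\{0,\dots,\Lambda-1\}$ and a fresh $O(\Lambda)$-bit seed for a pseudorandom string $G$ (see Section 9). The body of a phase is preceded by $\sigma$ idle rounds and followed by $\Lambda-\sigma$ idle rounds.

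**Checkpoints.** A checkpoint is either $\bot$, or consists of a position $p$ in $\Pi$, a state, and hashes $H_j\in\mathbb F_2^{\ell_j}$ for $0\le j\le J$. Its *transcript* is the sequence of bits sent and heard that led to this state. Each party keeps a working checkpoint $Q$. For every level $j$, it also keeps two checkpoints $\mathsf{Reg}_j[0],\mathsf{Reg}_j[1]$ and a variable $c_j\in\{0,1,\bot\}$.

**Hashes.** During an epoch $E$, a party's *record* is empty if $Q=\bot$. Otherwise it contains the following items for each of the party's channels $i$:

- a marker $(i,*)$;
- a triple $(i,p,b)$ for each position $p$ that $Q$ has gained since the header of $E$, where $b$ is the bit on channel $i$ at position $p$ of its transcript.

The records *match* if Alice's record is the union of the Bobs' records.

The string $G$ has a separate block $G(E,a)\in\mathbb F_2^{\ell_j}$ for each level-$j$ epoch $E$ in the phase and each possible item $a$. During $E$, the hash $H_j$ in $Q$ is the sum of $G(E,a)$ over the record. It can be updated round by round.

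**Control Messages.** For each header $F$ of level $j<J$, there is a further block $G(F)\in\mathbb F_2^{\ell_j}$. To announce a bit $b$, Alice sends every Bob the word $b\cdot(1^{\ell_j},G(F))$. A Bob decodes $b'$ if what he hears is within Hamming distance $\ell_j/4$ of the word for $b'$. If there is no such $b'$, he decodes $\bot$. At level $J$, the announced bit is sent together with $\sigma$ and the seed.

In a level-$j$ trailer, each Bob sends his $H_j$. Alice adds the $m$ received strings to her own $H_j$, and *accepts* if the sum has weight at most $\ell_j/4$.

## 5 Description of Robust Simulation

Initially $\mathsf{Reg}_J[0]$ holds the initial state, $\mathsf{Reg}_J[1]=\bot$, and $c_J=0$. The parties call $\mathrm{Epoch}(J)$ a total of
$$R=\left\lceil \frac{n}{r\Lambda}+\frac{2C_1T}{\Lambda}+\log\frac2\delta\right\rceil$$
times, where $T=2m\epsilon n$ and $C_1$ is the constant in Lemma 6.4.

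> **Algorithm 1 (all parties).**
>
> $\mathrm{Header}(j)$: Alice announces her $c_j$, and each Bob sets his $c_j$ to the decoded value. Each party sets $Q\gets\mathsf{Reg}_j[c_j]$, or $Q\gets\bot$ if $c_j=\bot$.
>
> $\mathrm{Epoch}(j)$:
>
> 1. Run $\mathrm{Header}(j)$. If $Q\ne\bot$, reset its $H_j$ to the hash of the markers.
> 2. If $j=0$, run $64r$ rounds of $\Pi$ from $Q$, updating all its hashes.
> 3. If $j\ge1$, set $\mathsf{Reg}_{j-1}[0]\gets Q$, $\mathsf{Reg}_{j-1}[1]\gets\bot$ and $c_{j-1}\gets0$. Run $\mathrm{Epoch}(j-1)$ a total of $S_j/S_{j-1}$ times, and then run $\mathrm{Header}(j-1)$.
> 4. If $c_j\ne\bot$, set $\mathsf{Reg}_j[1-c_j]\gets Q$.
> 5. Run the trailer. If Alice accepts, she flips her $c_j$.

Alice's $Q$ is never $\bot$. A Bob with $Q=\bot$ sends zeros in payload rounds and trailers. A Bob who cannot decode a phase header sends zeros for the rest of that phase.

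**Lemma 5.1 (Simulation Overhead).** *A level-$j$ epoch has length $D_j=(r+O(1))S_j$. The simulation has $(1+O(\sqrt{m\epsilon}))n\le2n$ rounds.*

*Proof.* The number of non-payload rounds in a level-$j$ epoch is at most $O(S_j)+\sum_{i<j}5\ell_iS_j/S_i$. This is $O(S_j)$, because $\ell_i/S_i\le24S_i^{-1/2}$ and the $S_i$ are distinct powers of two. Hence
$$RD_J\le(1+O(1/r))\bigl(n+O(rT)+O(r\log^2\tfrac1\delta)\bigr).$$
Now use $\log^2\frac1\delta=O(m\epsilon n)$, and take $c$ small. ∎

**Lemma 5.2 (Memory Usage).** *Both memory bounds in Theorem 1.1 can be achieved.*

*Proof.* The seed, clock and message buffers take $O(\Lambda)$ bits. This includes Alice, who adds up the trailer bits as they arrive. A checkpoint takes $M+O(\Lambda)$ bits, so storing all of them takes $O((M+\Lambda)\log^*\Lambda)$ bits.

Alternatively, store explicitly only $Q$ and the registers of levels $J$ and $J-1$. Represent each lower register by the part of its transcript gained in the current level-$(J-1)$ epoch. This has at most $mrS_{J-1}$ bits. To load the register, replay that transcript locally from $\mathsf{Reg}_{J-1}[c_{J-1}]$. The replay also recovers the hashes for the enclosing epochs, whose starting positions are given by the other registers. Since $mr=O(1/\epsilon)$, this method takes $O(M+\Lambda+\frac1\epsilon\log^3\Lambda)$ bits.

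If $\Lambda\ge\epsilon^{-2}$, the second method takes $O(M+\Lambda)$ bits and gives both bounds. Otherwise, substituting $\Lambda<\epsilon^{-2}$ into the two estimates gives one bound each. ∎

## 6 Correctness of Simulation

**Proof Outline.** We identify the epochs that may fail to make progress, and show that each corruption costs $O(r)$ payload rounds in expectation. We work in an *ideal model* with two properties:

- The string $G$ is uniform and fresh in each phase.
- Each Bob decodes a phase header either correctly or as $\bot$, depending only on the corruptions. He decodes it correctly if it has at most $\Lambda/8$ corruptions.

The next lemma is proved in Section 9.

**Lemma 6.1 (Ideal Model).** *The failure probabilities in the real and ideal models differ by at most $R(2m+1)2^{-\Lambda}$.*

**Forgeries.** A header is *forged* if some Bob decodes the opposite of Alice's bit. For a given Bob, this requires his error vector to be within distance $\ell_j/4$ of $(1^{\ell_j},G(F))$. So it requires a corruption on his channel, and by Hoeffding's inequality it has probability at most $e^{-\ell_j/8}$. Phase headers are never forged in the ideal model.

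A trailer is *forged* if Alice accepts although the records do not match. The sum of all parties' hashes is the sum of $G(E,a)$ over the symmetric difference between her record and the Bobs' records. These blocks have not affected the communication before the trailer. So the sum is uniform when the records do not match, and forgery again has probability at most $e^{-\ell_j/8}$. For $j<J$, this is at most $S_{j+1}^{-4}$.

**Safe Levels.** A family of checkpoints, one per party, is *sound* if their transcripts are those of the noiseless run up to a common position. Level $j$ is *safe* if the registers $\mathsf{Reg}_j[b]$ form a sound family, where $b$ is Alice's $c_j$. Their common position is the *safe position*.

**Lemma 6.2 (Safety).** *Suppose level $j$ is safe before a level-$j$ epoch whose header and trailer are not forged. Then it is safe afterwards, and the safe position has not decreased.*

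*Proof.* Let $b$ be the announced bit. No party changes $\mathsf{Reg}_j[b]$, which settles the case where Alice rejects.

Suppose she accepts, so the records match. A Bob who decoded $\bot$ would have $Q=\bot$ throughout the epoch, and his marker would be missing. So every party started from the sound family and stored its final $Q$ in $\mathsf{Reg}_j[1-b]$. These checkpoints have a common position, and both endpoints of each channel have the same transcript.

They are sound by induction on the position. If all states before round $p$ are correct, each channel has one speaker in round $p$. That speaker recorded the correct bit, and so did the other endpoint. ∎

**Spoiled Epochs.** An interval of rounds is *jammed* if its number of corruptions, summed over all channels, exceeds one eighth of its length. An unjammed header below level $J$ is decoded correctly by every Bob who knows $\sigma$ and $G$. An unjammed trailer with matching records is accepted.

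The *own segments* of an epoch of level $1\le j<J$ are its header, its closing header and its trailer. The only own segment of a phase is its closing header. An epoch of level $j$ is *spoiled* in any of the following cases:

- (a) $j=0$ and it contains a corruption.
- (b) $j=J$ and it contains more than $\Lambda/8$ corruptions.
- (c) $j\ge1$, it contains a corruption, and a level-$(j-1)$ header or trailer in its body is forged.
- (d) $j\ge1$ and one of its own segments is jammed.

**Lemma 6.3 (Progress).** *Suppose level $j$ is safe before an unspoiled level-$j$ epoch $E$. Then it is safe afterwards. The safe position grows by at least the number of payload rounds of $E$ that lie in no spoiled epoch inside $E$.*

*Proof.* We use induction on $j$. The header is decoded correctly, so the body starts from a sound family. For $j=0$, the body is noiseless.

For $j\ge1$, level $j-1$ starts safe. If $E$ has no corruption, nothing inside it is spoiled, and the induction hypothesis applies to every child epoch. Otherwise, (c) shows that there is no forgery at level $j-1$. Then Lemma 6.2 keeps that level safe, and the induction hypothesis applies to the unspoiled children. The unjammed closing header makes every party load the safe checkpoint of level $j-1$.

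In all cases, the body ends with a sound family that has advanced as claimed. The records match, so Alice accepts. ∎

The *loss* of a phase is the number of its payload rounds that lie in some spoiled epoch.

**Lemma 6.4 (Expected Loss).** *There is an absolute constant $C_1$ such that, given the earlier phases, a phase with $w$ corruptions has expected loss at most $C_1rw$.*

*Proof.* Case (a) contributes at most $64rw$, and case (b) contributes at most $8rw$.

*Case (c).* Fix $\sigma$, and consider a level-$j$ epoch with $w_E\ge1$ corruptions. At level $j-1$, it contains at most $S_j$ trailers, and at most $w_E$ pairs of a header and a Bob whose copy of that header is corrupted. So (c) occurs with probability at most $(S_j+w_E)S_j^{-4}\le2w_ES_j^{-3}$. The total contribution is at most $2rw\sum_jS_j^{-2}=O(rw)$.

*Case (d).* Let $U$ be the union of all jammed intervals in the phase. It does not depend on $\sigma$. A minimal cover of $U$ by jammed intervals covers each round at most twice, so $|U|\le16w$. Let $I$ be a maximal interval of $U$, of length $b$. It suffices to show that the epochs with an own segment inside $I$ cover $O(rb)$ rounds in expectation.

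Those with $D_j\le b$ together cover at most $3b$ rounds. Since own segments have length at least $\ell_{j-1}$, the remaining levels satisfy
$$\ell_{j-1}\le b<D_j. \tag{1}$$

Only $O(\log 2r)$ levels satisfy (1). Indeed, if $j$ and $j'\ge j+2$ both do, then
$$2^{j'-j-2}S_{j+1}\le S_{j'-1}<2\log^2S_{j'}\le b^2=O(r^2S_j^2),$$
whereas $S_{j+1}\ge2^{\sqrt{S_j/2}}=\Omega(S_j^2)$.

Fix such a level and one of the three kinds of own segment. Segments of this kind start at least $D_j$ rounds apart, at fixed offsets from the start of the phase's body. So at most $\Lambda/D_j+1$ values of $\sigma$ make one of them start at a given round of $I$. The expected contribution of level $j$ is therefore at most
$$3b\left(\frac1{D_j}+\frac1\Lambda\right)D_j=3b\left(1+\frac{D_j}{\Lambda}\right).$$
Since $\sum_jD_j=O(r\Lambda)$, the sum over the levels in (1) is $O(rb)$. ∎

**Proof of Theorem 1.1.** By Lemmas 5.1 and 5.2, only correctness remains. Let phase $t$ have $w_t$ corruptions and loss $r\Lambda Z_t$. Then $Z_t\in[0,1]$ and $\sum_tw_t\le T$. Given the earlier phases,
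$$\mathbb E\,2^{Z_t}\le1+\mathbb EZ_t\le2^{2C_1w_t/\Lambda}.$$
By Markov's inequality, $\sum_tZ_t\le2C_1T/\Lambda+\log\frac2\delta$ except with probability $\delta/2$.

Except with probability $Re^{-\Lambda/8}$, no phase trailer is forged. When both events hold, Lemmas 6.2 and 6.3 show that level $J$ ends safe, at position at least $r\Lambda(R-\sum_tZ_t)\ge n$.

It remains to check the tapes. Between epochs of level $j$, each level-$j$ register is either $\bot$ or agrees with its owner's tape up to its position. This follows by induction: an epoch writes only beyond the position of the register it loaded, and it replaces the other register by its final $Q$. Hence the final sound family agrees with the tapes.

Since $R,m\le n\le1/\delta$, Lemma 6.1 bounds the total failure probability by
$$\delta/2+Re^{-\Lambda/8}+R(2m+1)2^{-\Lambda}\le\delta. \qquad∎$$

**Remark 6.5.** The proof uses only the total number of corruptions over all channels. It also allows the adversary to choose its actions for each phase after seeing all earlier phases.

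## 7 Lower Bounds on the Overhead

**The Hard Protocol.** There are $\max\{m,2\}$ *holders*. Bob $j$ is holder $j$, and if $m=1$ then Alice is holder $2$. The input of holder $j$ is a *labelling* $Y_j$, which assigns a bit to each node of a complete binary tree. The *path* starts at the root and moves from $v$ to its child numbered $\bigoplus_jY_j(v)$.

In $\Pi_n$, with $n=2d$, every party's state includes the current node. Each Bob sends his label of that node, and in the next round Alice sends everyone the XOR of all the labels. This is repeated $d$ times.

We take the labellings to be independent and uniform. For the analysis, we add enough further levels, ignored by the parties, that no node considered below is a leaf.

**The Adversary.** For each round and each endpoint of each channel, the adversary draws an independent uniform *filler*. The endpoint's *output* is the bit it speaks, or its filler if it listens. A listener hears the other endpoint's output, flipped if the round is corrupted. This specifies what is heard when both listen.

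The corruptions will also be random. Fix the coins of an $N$-round simulation by averaging. It becomes deterministic, with failure probability
$$\delta'\le1/n+\Pr[\text{the corruptions exceed the budget}].$$
We may assume $N\ge n/4$, because Bob $1$ must learn $d$ uniform bits.

**Deficiency.** For a random labelling $Y$, let $\operatorname{def}(Y)$ be the number of its labels minus $H(Y)$. If a random variable $F$ determines a set of $s(F)$ nodes together with their labels, then bounding $H(Y\mid F)$ gives
$$\mathbb E\,s(F)\le\operatorname{def}(Y)+I(Y;F). \tag{2}$$
The same holds for a pair of labellings. The XOR of independent labellings has deficiency at most that of any one of them.

A *trail* is a node together with a label for each of its proper ancestors. Its *surprisal* under a distribution on labellings is $\log(1/p)$, where $p$ is the probability of those labels.

**Lemma 7.1 (Frontier).** *Let $Y_1,Y_2,\dots$ be at least two independent labellings, with distributions $\mu_j$ and deficiencies $\Delta_j$, and let $K\ge1$. Walk down their path, revealing all labels of each node on leaving it. Stop at the first node $V$ where the trails of both $Y_1$ and $Y_2$ have surprisal at least $K$, and assume this happens before a leaf.*

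1. *Given the revealed labels, the labellings are independent. The expected deficiency of $Y_j$ on the subtree of $V$ is at most $2^{-K}\Delta_j$.*
2. *For each $j$ there is a prefix code, depending only on $\mu_j$, under which the trail of $Y_j$ at $V$ has expected length $O(K+\log(2+\Delta_1+\Delta_2+\Delta_j))$.*

**Stages.** Divide the simulation into stages of $B\ge2$ rounds, padding the last one, and put $K=\lceil\log6B\rceil$. Corruptions in different stages will be independent. We maintain a *history* and a *frontier*, which is initially the root.

After each stage, add its corruptions and all parties' views to the history. A *view* lists whether the party spoke or listened in each round, and the bit involved. Then apply Lemma 7.1 to the conditional distributions of the labellings on the frontier's subtree. Add the revealed labels to the history, and move the frontier to $V$.

Given the inputs, the probability of a history is a constant times one indicator for each holder. So, given the history, the labellings are independent. Moreover, $Y_j$ is uniform among the labellings consistent with holder $j$'s own view and revealed labels.

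Let $\Delta_j$ be the deficiency of $Y_j$ on the frontier's subtree at the start of a stage. A holder's view of a stage has at most $4^B$ values, so it adds at most $2B$ to the deficiency in expectation. Since $2^{-K}(1+2B)\le1$, induction gives $\mathbb E\Delta_j\le1$ between any two stages and at the end.

Let $D^*$ be the depth of the final frontier. We claim that
$$\mathbb ED^*\ge(1-\delta')d-2. \tag{3}$$
Given the final history, $Y_1$ is independent of $\bigoplus_{j\ne1}Y_j$. Together with the first $d$ steps of the path, $Y_1$ determines $(d-D^*)^+$ labels of that XOR in the frontier's subtree. By Fano's inequality, those $d$ steps have entropy at most $1+\delta'd$ given $Y_1$ and the history. Now (2) gives (3).

**One Stage.** Fix the history before a stage, and let $D$ be the distance the frontier moves. For a channel $i$ and a corruption pattern $e$ of the stage, define
$$\xi_i=C_2(\log B+\Delta_1+\Delta_2+\Delta_i),\qquad w_i(e)=B-2\,\mathbb E[D\mid e]+2\xi_i,$$
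where $C_2$ is a large constant. Up to the slack $2\xi_i$, the quantity $w_i(e)$ counts wasted rounds. Write $0$ for the pattern with no corruption, and $e_{i,t}$ for the pattern that corrupts only round $t$ of channel $i$.

**Lemma 7.2 (Technical Lemma for One Stage).** *There is an absolute constant $\gamma>0$ such that the following hold for every channel $i$.*

1. *$w_i(e)\ge0$ for every $e$.*
2. *If each round of channel $i$ is corrupted independently with probability $1/2$, then $\mathbb ED\le\xi_i$.*
3. *Let $B=k^3$ with $k$ even. If $w_i(0)\le\gamma k$, then $w_i(e_{i,t})\ge\gamma k^2$ for at least $B/8$ rounds $t$.*

**Proof of Theorem 1.2.** Corrupt each round of each channel independently with probability $\epsilon/2$. By the Chernoff bound, $\delta'\le1/n+me^{-\epsilon N/6}$.

Let $k$ be the largest even integer with $k^4m\epsilon\le1$, and let $B=k^3$. Then $k^4m\epsilon\ge1/16$. A stage has no corruption with probability $p_0\ge1/2$. It has exactly one with probability $p_1\ge m\epsilon B/4\ge1/(64k)$, and its location is then uniform. For any history, parts 1 and 3 of Lemma 7.2 give
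$$\mathbb E[B-2D]+\frac2m\sum_i\xi_i\ \ge\ \frac1m\sum_i\Bigl(p_0\,w_i(0)+\frac{p_1}{B}\sum_tw_i(e_{i,t})\Bigr)\ \ge\ \frac{\gamma k}{512}.$$

Averaged over histories, $\mathbb E\xi_i=O(\log k)$. For small $c$, the integer $k$ is large, so every stage satisfies $2\,\mathbb ED\le B-\gamma k/1000$. By (3) and $k^{-2}\ge\sqrt{m\epsilon}$,
$$(1-\delta')n-4\le(N+B)\left(1-\tfrac{\gamma}{1000}\sqrt{m\epsilon}\right).$$
Finally, $n\ge\epsilon^{-2}$, $m\le1/\epsilon$ and $B\le\epsilon^{-3/4}$. So $\delta'n+4+B$ is an arbitrarily small fraction of $n\sqrt{m\epsilon}$ when $c$ is small. ∎

**Proof of Theorem 1.3.** Use $m$ stages, with $B=\lceil N/m\rceil$. In stage $i$, corrupt each round of channel $i$ independently with probability $1/2$. Since $\epsilon>1/(2m)$, we have $\delta'=o(1)$. Part 2 of Lemma 7.2 and (3) give $(1-o(1))d\le O(m\log N)$. ∎

## 8 Technical Proofs for the Lower Bounds

### 8.1 Proof of the Frontier Lemma

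*Part 1.* Fixing the revealed labels imposes a separate condition on each labelling, so independence is preserved.

Choose $l\in\{1,2\}\setminus\{j\}$. At the current node $v$, let $\Delta(v)$ be the conditional deficiency of $Y_j$ on the subtree of $v$. Let $s(v)$ be the surprisal of the trail of $Y_l$. We show that $\Delta(v)2^{s(v)}$ is a supermartingale.

A step multiplies $2^{s}$ by the reciprocal of the conditional probability of $Y_l(v)$. This turns the expectation over $Y_l(v)$ into a sum over its possible values. With the other labels fixed, its two values lead to the two different children of $v$. By subadditivity of entropy, the deficiencies of $Y_j$ on the two child subtrees, given $Y_j(v)$, have expected sum at most $\Delta(v)$. This proves the supermartingale property, and $s(V)\ge K$ gives part 1.

*Part 2.* We first show that, for a distribution of deficiency $\Delta$,
$$\#\{\text{trails of surprisal at most }s\}\le(1+6\cdot2^s\Delta)\,4^{3s+2}. \tag{4}$$
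Call a trail *biased* if, given its labels, the label of its node takes some value with probability at least $3/4$. The chain rule gives
$$\Delta\ge\sum_v\bigl(1-H(Y(v)\mid\text{labels of the proper ancestors of }v)\bigr).$$
Since $1-h_2(1/4)>1/6$, there are at most $6\cdot2^s\Delta$ biased trails of surprisal at most $s$.

Trails form a $4$-ary tree, and leaving an unbiased trail adds at least $\log(4/3)>1/3$ to the surprisal. So each trail counted in (4) lies at most $3s+1$ levels below the root or below one of these biased trails. This proves (4).

At the parent of $V$, the trail of $Y_1$ or of $Y_2$ has surprisal less than $K$. Hence (4) gives $H(V)=O(K+\log(2+\Delta_1+\Delta_2))$.

At each step, the labels of the current node are independent given everything revealed. The expected increase in the surprisal of $Y_j$ is the conditional entropy of its label. This is at most the conditional entropy of their XOR, which is the next step of the path. Summing over steps, the expected surprisal of $Y_j$ at $V$ is at most $H(V)$.

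Now list all trails by increasing surprisal under $\mu_j$, and encode the trail of rank $\rho$ with $2\log\rho+O(1)$ bits. By (4), the expected length is $O(1+H(V)+\log(2+\Delta_j))$. ∎

### 8.2 Information Across One Channel

Fix the history and a channel $i$. Treat the frontier as the root, number the rounds of the stage from $1$, and write $\xi=\xi_i$.

Side B is Bob $i$, and side A consists of all other parties. On the frontier's subtree, let $Y=Y_i$ and $X=\bigoplus_{j\ne i}Y_j$. Let $P_s$ consist of the $2s$ labels of $X$ and $Y$ at the first $s$ nodes of the path.

Fix a corruption pattern $e$. Let $\mathsf A_t$ and $\mathsf B_t$ consist of each side's inputs and the bits it has heard on channel $i$ through round $t$. We include the fillers of the other channels in $\mathsf A_0$. Write $\mathsf A,\mathsf B$ for their values at the end of the stage.

Side A contains holder $1$ or $2$, and side B contains holder $i$. Each side therefore knows one of the codes in Lemma 7.1(2). By Jensen's inequality, for large $C_2$,
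$$\operatorname{def}(X),\ \operatorname{def}(Y),\ H(P_D\mid\mathsf A),\ H(P_D\mid\mathsf B)\ \le\ \xi/4. \tag{5}$$
Here we used that $V$, together with either $X$ or $Y$, determines $P_D$.

A *clash* is a round in which the endpoints of channel $i$ both speak or both listen. Let $\chi_t$ be the probability of a clash in round $t$, and let $\chi=\sum_t\chi_t$. A listener hears a fresh uniform bit unless the other side speaks. Comparing the heard bit with a uniform bit in relative entropy gives
$$I(X;\mathsf B_t\mid\mathsf B_{t-1})\le\Pr[\text{A speaks and B listens}].$$
Adding the symmetric bound,
$$I(X;\mathsf B_t\mid\mathsf B_{t-1})+I(Y;\mathsf A_t\mid\mathsf A_{t-1})\le1-\chi_t. \tag{6}$$

**Proof of Lemma 7.2, parts 1 and 2.** Apply (2) to $X$ with $F=(\mathsf B,P_D)$. By (5), $\mathbb ED\le\xi/2+I(X;\mathsf B)$. Adding the symmetric inequality and using (6), we obtain
$$w_i(e)\ge\xi+\chi. \tag{7}$$
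This proves part 1.

For part 2, do not condition on $e$. Then $\mathsf B$ is independent of $X$. The bound on $H(P_D\mid\mathsf B)$ still holds, because Bob's code depends only on his view and the fixed history. So $\mathbb ED\le\xi/2$. ∎

### 8.3 An Observer for an Adaptive Order of Speaking

We need a transcript that leaves the two sides independent but reveals little more than one bit per round. Recording who speaks could reveal too much. Instead, we adapt the conditioning used in disjointness lower bounds [2].

For fixed $e$, define $\Gamma_1,\Gamma_2,\dots$ inductively. Given $\Gamma_{<t}$, designate one side the *nominal speaker* and the other the *nominal listener*. A side *deviates* if it does not play its role. Choose the roles, breaking ties in a fixed way, so that the two conditional deviation probabilities satisfy $q+q'\le1$. Let $\Gamma_t=(\beta_t,\phi_t,\nu_t)$, where:

- $\beta_t$ is the nominal speaker's output.
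- $\phi_t$ is the nominal listener's output if nobody deviates, and a fresh uniform bit otherwise.
- $\nu_t$ names a side that does not deviate, chosen by a fair coin if there are two. If both deviate, $\nu_t=(\star,b)$, where $b$ is the bit spoken.

Nobody hears $\phi_t$, so it is a uniform bit independent of the sides' knowledge and of the other entries.

**Lemma 8.1 (Observer).** *Given $\Gamma_{\le t}$, the variables $\mathsf A_t$ and $\mathsf B_t$ are independent. A deviation occurs in round $t$ with probability at most $2\chi_t$. For every function $F$ of $(X,Y)$,*
$$I(F;\Gamma_t\mid\Gamma_{<t})\le I(F;\beta_t\mid\Gamma_{<t})+4\chi_t.$$

*Proof.* Condition on $\Gamma_{<t}$, and assume inductively that the sides are independent before round $t$.

Given the sides' actions, the probability that $\nu_t$ names a particular side is a product of two factors. One is the indicator that this side does not deviate. The other is $1$ or $1/2$, according to whether the other side deviates. In this case, the value of $\beta_t$ constrains only the nominal speaker, and any heard bit is either determined by $\beta_t$ or is a fresh filler. If $\nu_t=(\star,b)$, each side's action and the heard bit are specified. So the conditional distribution factors in every case.

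A clash means that exactly one side deviates. Its conditional probability is
$$g=q+q'-2qq'\ge(q+q')/2.$$
This proves the deviation bound. It also shows that $\theta:=qq'\le g^2$.

Compare $\nu_t$ with the distribution giving mass $(1-\theta)/2$ to each name and $\theta/2$ to each $(\star,b)$. Given $\mathsf A_{t-1},\mathsf B_{t-1}$ and $\beta_t$, the relative entropy of $\nu_t$ from this distribution is
$$\log\tfrac1{1-\theta},\qquad 1+\log\tfrac1{1-\theta},\qquad 1+\log\tfrac1\theta$$
when zero, one or two sides deviate, respectively. Its mean is $h_2(\theta)+g+\theta\le4g$. This bounds $I(F;\nu_t\mid\beta_t)$, and averaging over $\Gamma_{<t}$ finishes the proof. ∎

### 8.4 A Fast Noiseless Stage Has Little Redundancy

Take $e=0$ and $w=w_i(0)$. By (7), both $\xi$ and $\chi$ are at most $w$. Put $\rho_t=1-H(\beta_t\mid\Gamma_{<t})$.

**Lemma 8.2 (Staying on Schedule).** *For every even $t\le B$,*
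$$H(P_{t/2}\mid\Gamma_{\le t})=O(w), \tag{8}$$
$$\sum_{u\le t}\bigl(\rho_u+H(\beta_u\mid\Gamma_{<u},P_{t/2})\bigr)=O(w). \tag{9}$$

*Proof.* We first show that both sides nearly know $P_{B/2}$ at the end of the stage. Let $\mathcal E$ be the event $2D>B$, and let $n_A,n_B$ count the rounds in which each side listens on channel $i$.

Let $F$ consist of $\mathsf B_0$, the indicator of $\mathcal E$, and, only on $\mathcal E$, the pair $(\mathsf B,P_D)$. Given $\mathsf B_0$, the possible strings of bits heard by Bob form a prefix-free set. So (2) and (5) give
$$\mathbb E[D\,1_{\mathcal E}]\le\xi/2+1+\mathbb E[n_B1_{\mathcal E}].$$
Add the symmetric inequality. Since $n_A+n_B$ is at most $B$ plus the number of clashes, $\mathbb E(2D-B)^+\le\xi+2+\chi$. As $\mathbb E[B-2D]\le w$, it follows that $\mathbb E(B-2D)^+=O(w)$. Therefore
$$H(P_{B/2}\mid\mathsf A)+H(P_{B/2}\mid\mathsf B)=O(w). \tag{10}$$

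Given $\Gamma_{\le t}$, the labellings $X,Y$ are independent. By Lemma 8.1, their expected total deficiency is at most $\xi+5B$. Apply Lemma 7.1 to them, and let $D'$ be the depth reached. Then $H(P_{D'}\mid\Gamma_{\le t})=O(\xi)$, and the expected total deficiency in the remaining subtree is $O(\xi)$.

Condition on a value of $C=(\Gamma_{\le t},P_{D'})$. The variables $\mathsf A_t,\mathsf B_t$ remain independent, and (6) still holds for later rounds. Apply (2) in the remaining subtree, once to $X$ with $F=(\mathsf B,P_{B/2})$ and once symmetrically. This gives
$$B-2D'\le B-t+\eta(C).$$
Here $\eta(C)\ge0$ is the sum of the two remaining deficiencies and the two entropies in (10), all conditioned on this value of $C$. Thus $\mathbb E(t-2D')^+\le\mathbb E\eta(C)=O(w)$. Since $P_{t/2}$ is determined by $P_{D'}$ and $(t-2D')^+$ further bits, (8) follows.

By (2), $H(P_{t/2})\ge t-\xi$. So (8) and Lemma 8.1 give
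$$t-O(w)\le I(P_{t/2};\Gamma_{\le t})\le\sum_{u\le t}\bigl(1-\rho_u-H(\beta_u\mid\Gamma_{<u},P_{t/2})+4\chi_u\bigr),$$
which proves (9). ∎

### 8.5 One Corruption Wastes Many Rounds

We now prove Lemma 7.2(3). Let $B=k^3$ and $L=k^2$, and suppose $w=w_i(0)\le\gamma k$. No implied constant below depends on $\gamma$.

**Choosing the Round.** Split the stage into $k$ windows $(a,a+L]$. By (7) and (9), at least half of them satisfy
$$\sum_{a<u\le a+L}(\rho_u+\chi_u)=O(\gamma). \tag{11}$$
For such a window, put $s_1=a/2+L/4$ and $s_2=a/2+L/2$. By (9), at least half of the rounds $t\in(a,a+L/2]$ satisfy
$$H(\beta_t\mid\Gamma_{<t},P_{s_1})=O(\gamma).$$
For these rounds, some function $g(\Gamma_{<t},P_{s_1})$ equals $\beta_t$ except with probability $O(\gamma)$.

This gives at least $B/8$ rounds. Fix one of them, $t$. We compare the *clean run*, with pattern $0$, and the *flipped run*, with pattern $e_{i,t}$. They agree before round $t$.

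**The Corruption Goes Unnoticed.** Let $W=\{t,\dots,a+L\}$. Let $z=(x,y)$ consist of the outputs of A and B on channel $i$ during $W$, and let $\iota\in\mathbb F_2^W$ be the indicator of round $t$. In the flipped run, the outputs as seen from the two sides are
$$z_A=(x,y+\iota),\qquad z_B=(x+\iota,y).$$

In either run, form $\tilde z$ by assigning $\beta_u$ to the nominal speaker and $\phi_u$ to the nominal listener, for $u\in W$. Then $\tilde z$ is a function of $\Gamma_{\le a+L}$. In each round it differs from $z$ in at most one bit, and only if somebody deviates.

In the clean run, $H(\tilde z\mid\Gamma_{<t})\ge2|W|-\sum_{u\in W}\rho_u$. Let $\eta$ be the distance of $z$ from uniform, given the value of $\Gamma_{<t}$. Pinsker's inequality, Lemma 8.1 and (11) give $\mathbb E\eta=O(\sqrt\gamma)$.

Fix $\Gamma_{<t}$. Let $f_A(x,y)$ be $2^{|W|}$ times the probability that A outputs $x$ when fed the string $y$. Define $f_B(x,y)$ likewise for B outputting $y$ when fed $x$. The sides are independent, so the densities of $z$ relative to uniform in the two runs are
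$$F_0(x,y)=f_A(x,y)f_B(x,y),\qquad F_1(x,y)=f_A(x,y+\iota)f_B(x+\iota,y).$$
They satisfy a cut-and-paste identity (compare [2]):
$$F_1(x,y)\,F_1(x+\iota,y+\iota)=F_0(x,y+\iota)\,F_0(x+\iota,y).$$

Take expectations over uniform $(x,y)$. The AM–GM inequality and the bound $(uv)^{1/4}\ge1-(1-u)^+-(1-v)^+$ give
$$\mathbb E\sqrt{F_1}\ \ge\ \mathbb E\bigl(F_0(x,y+\iota)F_0(x+\iota,y)\bigr)^{1/4}\ \ge\ 1-2\eta.$$
So $F_1$ is within distance $\sqrt{2(1-\mathbb E\sqrt{F_1})}\le2\sqrt\eta$ of uniform. The same holds for the distributions of $z_A$ and $z_B$.

Given $\Gamma_{<t}$, the outputs of A and the string fed to A, the distribution of $X$ is the same in both runs. Hence $(\Gamma_{<t},X,z_A)$ in the flipped run is within distance $O(\gamma^{1/4})$ of $(\Gamma_{<t},X,z)$ in the clean run. The symmetric statement holds for $Y$ and $z_B$.

**The Sides Follow Different Paths.** In the clean run, apply (8) and Markov's inequality. With probability at least $0.95$, $P_{s_2}$ lies in a list of size $2^{O(w)}$ determined by $\Gamma_{\le a+L}$.

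If nobody deviates in $W$, then $\Gamma_{\le a+L}$ is determined by $\Gamma_{<t}$, $z$ and the coins that choose the names $\nu_u$ for $u\in W$. These coins are independent of $(X,Y,\Gamma_{<t},z)$, so we may fix them by averaging. Next, delete from the list every candidate $p$ for which $g(\Gamma_{<t},p_{\le s_1})$ differs from the nominal speaker's round-$t$ bit in $z$. For small $\gamma$, this defines lists $\mathcal L(\Gamma_{<t},z)$ of size $2^{O(w)}$ such that
$$\Pr_{\rm clean}[P_{s_2}\in\mathcal L(\Gamma_{<t},z)]\ge0.9.$$

Each candidate describes a path, together with proposed labels of $X$ and $Y$ along it. By the closeness of the two runs, both of the following hold in the flipped run with probability at least $1/2$:

- Some $p^A\in\mathcal L(\Gamma_{<t},z_A)$ has the correct labels of $X$ along its own path.
- Some $p^B\in\mathcal L(\Gamma_{<t},z_B)$ has the correct labels of $Y$ along its own path.

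The strings $z_A,z_B$ differ in both bits of round $t$. So $g$ takes different values on the two candidates, and at least one of them differs from the true $P_{s_1}$ in its first $s_1$ steps.

A path and the labels of one side determine the labels of the other side. That candidate must therefore have left the true path by depth $s_1$. It then gives $s_2-s_1=L/4$ correct labels at nodes off the true path.

**Counting Labels.** Work in the flipped run, and put $w'=w_i(e_{i,t})$. Let $\chi'_u$ be its clash probabilities. By (7), $\xi+\sum_u\chi'_u\le w'$.

Let $F$ consist of $\Gamma_{\le B}$, $P_D$, $z$, and the indices of $p^A,p^B$ in their lists when both exist. In expectation, $F$ determines at least $2\,\mathbb ED+L/8$ labels of $(X,Y)$. We bound the information in its four parts.

- Lemma 8.1 gives $I(X,Y;\Gamma_{\le B})\le B+4w'$.
- Since $\mathsf A,\mathsf B$ are independent given $\Gamma_{\le B}$, we have $H(P_D\mid\Gamma_{\le B})\le H(P_D\mid\mathsf A)+H(P_D\mid\mathsf B)\le\xi$.
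- Comparing $z$ with $\tilde z$ gives $H(z\mid\Gamma_{\le B})\le\sum_{u\in W}2\sqrt{2\chi'_u}\le3\sqrt{Lw'}$.
- The indices take $O(w)$ bits.

By (2) and $B-2\,\mathbb ED\le w'$, we conclude that
$$L/8=O\bigl(w'+\sqrt{Lw'}+w\bigr).$$
If $w'<\gamma L$, the right side is $O(\sqrt\gamma\,L)$, which is impossible for small $\gamma$. Thus $w'\ge\gamma k^2$, completing the proof of Lemma 7.2. ∎

## 9 Subroutines for Shared Randomness

We use two standard facts.

**Fact 9.1 (Small Bias [18, 1]).** *A seed of $O(\log(s/\rho))$ uniform bits generates an $s$-bit string $G$ such that $|\mathbb E(-1)^{\langle a,G\rangle}|\le\rho$ for every $a\ne0$. In the powering construction of [1], each bit of $G$ is computable in space linear in the seed length.*

**Fact 9.2 (Linear Codes [16]).** *For all $s,t\ge1$, there is an explicit binary linear code of dimension $s$, length $O(s+t)$ and minimum distance greater than $t$.*

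**The String $G$.** Let $d_0=O(\Lambda)$ be the number of rounds in a phase that belong to trailers or to headers below level $J$. Generate $G$ with bias $2^{-d_0-\Lambda}$. Positions never exceed $2n$, so $G$ has length polynomial in $n$ and its seed has $O(\Lambda)$ bits.

**The Phase Header.** Regard $(c_J,\sigma,\text{seed})$ as an element $s\in\mathbb F_{2^q}$, where $\Lambda\le q=O(\Lambda)$. Alice picks a uniform $x\in\mathbb F_{2^q}$ and forms $(s,x,x^3+sx)$, the manipulation-detection encoding of [6]. She sends it in a linear code of length $O(\Lambda)$ and distance greater than $\Lambda/4$.

Each Bob looks for a codeword within distance $\Lambda/8$ and checks that the decoded triple has this form. If either step fails, he outputs $\bot$.

**Proof of Lemma 6.1.** By linearity, the corruptions alone determine whether a Bob finds a codeword. They also determine the offset $(a,b,e)$ between the decoded triple and the sent one. The offset is zero if there are at most $\Lambda/8$ corruptions.

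A nonzero offset passes the check only if
$$bx^2+(b^2+a)x+b^3+(s+a)b+e=0.$$
This is a nonzero polynomial in $x$ of degree at most two. So rejecting all nonzero offsets changes a phase with probability at most $2m\,2^{-\Lambda}$. After this change, phase headers behave as in the ideal model.

Now fix the past, the adversary's choices and $\sigma$. The string $G$ affects the parties' decisions and simulated states only through the header blocks $G(F)$ and the sums of hashes in the trailers. These are at most $d_0$ parities of $G$, each chosen as a function of the earlier answers.

Each possible answer sequence defines an affine subspace. The Fourier coefficients of its indicator have absolute values summing to $1$. So its probability changes by at most $2^{-d_0-\Lambda}$ when $G$ is replaced by a uniform string. There are at most $2^{d_0}$ sequences, so the outcome of the phase changes by at most $2^{-\Lambda}$ in distance.

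Hashes from earlier phases are always reset before use. We may therefore sum these two errors over the $R$ phases. ∎
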